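\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf u}
\newcommand{\vg}{\mathbf g}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\TT}{\mathbb T^3}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ee}{\mathsf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tm}{T_{\rm max}}
\newcommand{\act}{\theta^{\rm act}}
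\newcommand{\Step}[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}

\title{Statistically significant blow up\\ for the Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that finite time blow up for the three--dimensional Navier--Stokes--Fourier system with constant coefficients and no vacuum can occur on arbitrarily large open sets of initial data. Given a bounded set of data, we find one H\"older continuous force and one nonnegative H\"older continuous heat source under which all the corresponding strong solutions blow up at the same point. The density becomes infinite, while the temperature and the velocity stay bounded. As a corollary, for any law of the initial data there is an admissible forcing for which the probability of blow up is as close to one as desired.
\end{abstract}

\tableofcontents

\section{Introduction}

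This paper asks whether the singularities of a compressible, viscous and heat conducting gas may be neglected when its initial state is random. Feireisl and Luk\'a\v cov\'a-Medvi\v dov\'a \cite{FL} built statistical solutions out of strong solutions by sending each trajectory to an extra state $\mathbf U_\infty$ at its blow up time. They left open whether this state is ever reached, and put forward the idea that it carries no statistical weight. The same idea is a working hypothesis in the analysis of Monte Carlo methods \cite{LSY}. We prove that it fails within the class of data of \cite{FL}, for all admissible values of the constitutive parameters.

The density $\vr$, temperature $\vt$ and velocity $\vu$ are defined on the torus $\TT=(\RR/2\mathbb Z)^3$ and obey the \emph{Navier--Stokes--Fourier} (NSF) \emph{system}:
\begin{mdframed}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{nsf1}\\
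\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla(\vr\vt)&=\Div\Ss(\nabla\vu)+\vr\vg,\label{nsf2}\\
c_v\big(\partial_t(\vr\vt)+\Div(\vr\vt\vu)\big)-\kappa\Delta\vt&=\Ss(\nabla\vu):\nabla\vu-\vr\vt\Div\vu+\vr Q.\label{nsf3}
\end{align}
\end{mdframed}
Here $\Ss(\nabla\vu)=\mu(\nabla\vu+\nabla\vu^t-\frac23\Div\vu\,\mathbb I)+\eta\Div\vu\,\mathbb I$. The constants $c_v>1$, $\mu>0$, $\eta\ge0$, $\kappa>0$ are arbitrary and fixed throughout. Initial data $\mathbf U_0=(\vr_0,\vt_0,\vu_0)$ are \emph{admissible} if $\inf\vr_0>0$ and $\inf\vt_0>0$.

\subsection{Strong solutions}

We use the following facts. Part (a) is due to Cho and Kim \cite{CK}, part (b) to Feireisl, Wen and Zhu \cite{FWZ}; for (c) and (d) see \cite[Section 2]{FL}.

\begin{Theorem}[{\bf Known results}]\label{TA}
Let $\mathbf U_0\in W^{1,6}\times W^{2,2}\times W^{2,2}$ be admissible, and let
\begin{equation}\label{class}
\vg,Q\in BC([0,\infty);L^2)\cap L^2(0,\infty;L^6),\quad \partial_t\vg,\partial_tQ\in L^2(0,\infty;W^{-1,2}),\quad Q\ge0 .
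\end{equation}
\begin{enumerate}[(a)]
\item There is a unique strong solution on a maximal interval $[0,\Tm)$. It is continuous in time with values in $W^{1,6}\times W^{2,2}\times W^{2,2}$, and $\vr,\vt>0$.
\item If $\Tm<\infty$, then $\vr+\vt$ is unbounded on $[0,\Tm)\times\TT$.
\item If $\mathbf U_0^j\to\mathbf U_0$, then $\liminf\Tm^j\ge\Tm$, and the solutions converge uniformly on compact subsets of $[0,\Tm)\times\TT$.
\item If $\mathbf U_0$ is smooth and $\vg,Q$ are smooth for $t<T$, then the solution is smooth for $t<\min\{T,\Tm\}$.
\end{enumerate}
\end{Theorem}

\subsection{Blow up and its stability}

Robust breakdown results were obtained by Xin \cite{Xin} and Xin and Yan \cite{XY}, but they require vacuum and $\kappa=0$. Without vacuum, Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} constructed imploding solutions of the barotropic system; see also \cite{BCG,SWWZ}, and \cite{CGSS} for non--radial periodic solutions. Very recently, Gu and Huang \cite{GH} obtained radial implosions of the unforced NSF system in $\RR^3$, for those adiabatic exponents that admit a suitable Euler profile. In their solutions both the density and the temperature diverge.

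In all these implosions finitely many components of the data have to be tuned, and numerical evidence suggests that the underlying profiles are indeed unstable \cite{Bia}. The stable Euler implosions of Chen, Shkoller and Vicol \cite{CSV} have pressure vanishing at a point, and outside radial symmetry they too require finitely many conditions. None of these results produces a set of blow up data with non--empty interior. They are therefore compatible with blow up having probability zero under every non--degenerate law.

\subsection{Main result}

\begin{mdframed}
\begin{Theorem}[{\bf Blow up on large open sets}]\label{TM}
Let $0<\alpha<1$ and $T_0>0$. Let $\mathcal K$ be a set of admissible initial data, bounded in $W^{2,2}(\TT;\RR^5)$, with densities uniformly bounded away from zero. Then there exist $0<T_1<T<T_0$, $a>1$, $C>0$ and
\[
\vg\in W^{1,\infty}(0,\infty;C^\alpha(\TT;\RR^3)),\qquad Q\in W^{1,\infty}(0,\infty;C^\alpha(\TT)),\quad Q\ge0,
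\]
smooth for $t<T$ and vanishing for $t\ge T+1$, such that the following holds for {\bf every} $\mathbf U_0\in\mathcal K$.
\begin{enumerate}[(i)]
\item $\Tm=T$.
\item For $T_1\le t<T$,
\[
C^{-1}\le (T-t)^{a}\vr(t,0)\le C,\qquad C^{-1}\le (T-t)^{1-a}\vt(t,0)\le C.
\]
\item $\vt+|\vu|+\vr^{-1}\le C$ in $[0,T)\times\TT$, and $\vr$ is bounded outside every neighborhood of $(T,0)$.
\end{enumerate}
\end{Theorem}
\end{mdframed}

The forcing belongs to the class \eqref{class} with room to spare, and it is the same for all data in $\mathcal K$. To our knowledge this is the first singularity of the NSF system that is stable under all small perturbations of the initial state. It is also of a new kind, since the temperature tends to \emph{zero} at the singular point. In particular, the bound on the density cannot be omitted from Theorem \ref{TA}(b), not even if the velocity is bounded.

\begin{Remark}[{\bf Scope}]
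The forcing is essential. It depends on $\mathcal K$, it is not smooth at $(T,0)$, and we do not claim stability with respect to it. We do not decide whether blow up can have positive probability under a non--degenerate law when the forcing is smooth or absent. Our topology for the density, $W^{2,2}$, is stronger than the basic topology $W^{1,q}$ of \cite{FL}.
\end{Remark}

\subsection{Method of proof}

We first construct one singular \emph{reference solution}. It repeats the same \emph{step} at smaller and smaller scales. Each step contains a refrigeration cycle that leaves behind a much denser and much colder ball of gas. Cold gas is moved by weak forces, which is why $\vg$ is H\"older continuous.

The main difficulty is stability: the force is prescribed in advance and cannot react to the solution. We make it imprint on the density a periodic \emph{lattice} of tiny amplitude and large gradient. A suitably timed imprint annihilates the perturbation of the velocity. Afterwards the lattice pins the perturbed fluid to the reference motion, and the linearized system reduces to a transport equation and a heat equation. One neutral mode survives, a constant relative change of the density, and it is damped by a separate small stirring. Finally, a finite sequence of smooth pulses brings all of $\mathcal K$ into the basin of attraction.

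The idea of a mechanism that reproduces itself at a smaller scale is that of Tao \cite{Tao}. Blow up through infinitely many layers, with the force defined as a residual, goes back to C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}; see \cite{CMZZ}, and \cite{OAI} for the incompressible Navier--Stokes system with a smooth force. Stabilization by oscillating forces, through a different mechanism, appears in \cite{CMTZ}. We also use the linearized form of the relative energy \cite{FN}, the cross--term estimate of Matsumura and Nishida \cite{MN}, and the effective viscous flux \cite{Hoff}.

The reference solution is built in Section \ref{R}. Its linear and nonlinear stability are proved in Sections \ref{L} and \ref{N}. Section \ref{E} completes the proof of Theorem \ref{TM}, and Section \ref{S} draws the consequences for statistical solutions.

\section{The reference solution}\label{R}

\subsection{Scaling and linearization}

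We write $\LL=\Div\Ss(\nabla\,\cdot)=\mu\Delta+(\eta+\frac\mu3)\nabla\Div$, $\nu=\frac43\mu+\eta$, $H^k=W^{k,2}$, and $B_r$ for the ball of radius $r$ about $0$. We fix a radial non--increasing $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$.

For $\rho_*,\theta_*>0$, the NSF system keeps its form \emph{in the units} $(\rho_*,\theta_*)$. This means that density and temperature are measured in these units, and
\[
x,\ t,\ \vu,\ \vg,\ Q\qquad\text{in the units}\qquad \rho_*^{-1}\theta_*^{-1/2},\ (\rho_*\theta_*)^{-1},\ \theta_*^{1/2},\ \rho_*\theta_*^{3/2},\ \rho_*\theta_*^2 .
\]

Let $(\rho,v,\theta)$ satisfy $\partial_t\rho+\Div(\rho v)=0$, and put $D_t=\partial_t+v\cdot\nabla$. This triple solves the NSF system with $\vg=\mathcal G$ and $Q=\QQ$, where
\[
\mathcal G=D_tv+\frac{\nabla(\rho\theta)-\LL v}{\rho},\qquad
\QQ=c_vD_t\theta+\theta\Div v-\frac{\kappa\Delta\theta+\Ss(\nabla v):\nabla v}{\rho}.
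\]
Writing another solution with the same forcing as $(\vr,\vu,\vt)=(\rho e^\sigma,v+w,\theta+z)$, we obtain a system for $f=(\sigma,w,z)$ of the form
\begin{align}
D_t\sigma+\Div w+w\cdot\nabla\log\rho&=F_1,\label{L1}\\
\rho(D_tw+w\cdot\nabla v)+\nabla(\rho z)+\rho\theta\nabla\sigma+\sigma\LL v-\LL w&=F_2+\Div\mathbb F,\label{L2}\\
\mathcal Pz+c_v\rho w\cdot\nabla\theta+\rho\theta\Div w+\sigma\big(\kappa\Delta\theta+\Ss(\nabla v):\nabla v\big)-2\Ss(\nabla v):\nabla w&=F_3,\label{L3}
\end{align}
where $\mathcal Pz=c_v\rho D_tz+\rho z\Div v-\kappa\Delta z$ and the sources are quadratic in $f$. The \emph{linearized system} is \eqref{L1}--\eqref{L3} without sources. We put $\ee=(1,0,0)$.

\subsection{A cooling cycle}

The next lemma turns a uniform gas into one whose core is again uniform, with higher pressure and much lower temperature. The function $\Gamma$ is a front that separates the core from its hot surroundings.

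\begin{Lemma}[{\bf Cooling cycle}]\label{Lcyc}
Let $M\ge3$. There are positive numbers $\hat\rho,\hat\theta,r_0,r_1,s_0,q$ such that, with $\hat\tau=(\hat\rho\hat\theta)^{-1}$ and $\hat\ell=\hat\rho^{-1}\hat\theta^{-1/2}$,
\[
\hat\tau\le\tfrac12,\qquad\hat\theta\le(\hat\tau/2)^M,\qquad r_0\hat\ell<r_1<r_0 .
\]
Moreover, there are smooth $\rho>0$, $v$, $\theta>0$ on $[0,s_0]\times\RR^3$, and a smooth $\Gamma\ge0$ defined for $t$ in a neighborhood of $[s_0,s_0+3s_0\hat\tau]$, with the following properties.
\begin{enumerate}[(i)]
\item The field $v$ has compact support in $(0,s_0)\times B_{r_0}$, and $\rho$ solves the equation of continuity with $\rho(0)=1$. At time $s_0$ the inverse flow is $x\mapsto\hat\rho^{1/3}x$ on $B_{r_1}$.
\item $\QQ>0$, and $\theta=1+qt$ for $t$ near $0$. For $|x|\ge r_0$, $\theta$ is independent of $x$ and $\partial_t\theta\ge q$.
\item For $t$ near $s_0$, $\theta=\hat\theta(1+q(t-s_0)/\hat\tau)+\Gamma$. We have $\partial_t\Gamma\ge0$, and $\Gamma=0$ for $|x|\le r_0\hat\ell$. For $|x|\ge r_1$, $\Gamma$ is independent of $x$ and $\partial_t\Gamma\ge q$. Finally,
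\begin{equation}\label{front}
\kappa\Delta\Gamma\le\tfrac12c_v\hat\rho\,\big(\partial_t\Gamma+q\hat\theta/\hat\tau\big).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
It is enough to achieve $\mathcal P\theta>0$ in place of $\QQ>0$. Indeed, $(\rho,v,\Theta\theta)$ then has $\QQ>0$ for a large constant $\Theta$, and passing to the units $(1,\Theta)$ preserves all the other properties.

Let $\gamma=1/(2M+2)$, let $J$ be large, and put
\[
\hat\rho=J,\quad\hat\theta=J^{\gamma-1},\quad r_1=J^{-1/3},\quad r_0=2J^{1/8},\quad\omega=J^{-1/3-\gamma/4},\quad q=C_0(\omega^2+\omega J^{-3/8}).
\]
The constants in this proof are independent of $J$.

\Step1 \emph{The flow.} On three consecutive time intervals let $v$ equal
\[
-\beta_1(t)\chi(x)(0,x_2,x_3),\qquad-\beta_2(t)\chi(x)(x_1,0,0),\qquad\beta_3(t)\chi(x)(x_1,0,0).
\]
Here $\beta_i\ge0$ are smooth and compactly supported in these intervals, with integrals $\frac13\log J$, $(\frac13+c_v)\log J$ and $c_v\log J$. On the first two intervals we require ${\rm Lip}(v)\le\omega$, with total duration comparable to $\omega^{-1}\log J$. The third interval will be very short. The ball $B_1$ moves linearly and ends as $B_{r_1}$, which gives (i).

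\Step2 \emph{Slow compression.} On the first two intervals, let $V$ be the Newtonian potential solving $-\kappa\Delta V=\chi(x/3)\rho$. The first flow keeps $\rho\le J^{2/3}$, and the second preserves integrals in $x_1$. Hence $\int\chi(x/3)\rho\,{\rm d}x_1\lesssim J^{2/3}$. As the total mass is bounded, this gives $V\lesssim J^{1/3}$. Moreover, $V\lesssim|x|^{-1}$ for $|x|\ge3$ and $|\nabla V|\lesssim|x|^{-2}$ for $|x|\ge7$. Since $\chi(x/3)\rho$ solves the equation of continuity, differentiating the kernel along trajectories yields $|D_tV|\le\omega V$. Put
\[
\theta^a=2+qt+20\,\omega\,\chi(J^{-1/8}x)V .
\]
For large $J$ we have $\theta^a\le3$. In $B_3$, $\mathcal P\theta^a\ge\rho\omega(20-9-20c_v\omega V)>0$. Outside $B_3$, $\mathcal P\theta^a\ge c_vq-C(\omega^2+\omega J^{-3/8})$, which is positive if $C_0$ is large.

\Step3 \emph{Fast expansion.} Let the third interval start at $t_b$. Define $\theta^b$ by $c_vD_t\theta^b+\theta^b\Div v=c_v\Lambda\theta^b$ and $\theta^b(t_b)=4$. If the interval is shorter than $1/\Lambda$, then $\Delta\theta^b/(\rho\theta^b)$ is bounded in terms of $J$ alone. Thus $\mathcal P\theta^b>0$ for large $\Lambda$. At the end of the interval, $\theta^b\le11/J$ in $B_{r_1}$, and $\theta^b\le\frac12J^{C_1}$ everywhere. Let $s_0$ be slightly later than this time.

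\Step4 \emph{The front.} Put $d^2=4s_0\hat\tau/J$, so that $d=o(J^{-\gamma/4}r_1)$. Take a smooth non--decreasing $F$ with
\[
F=0\ \text{ on }(-\infty,-J^{\gamma/4}],\qquad F=1\ \text{ on }[0,\infty),\qquad F''\le CF'+C\exp(-J^{\gamma/4}).
\]
A smoothed truncation of the exponential function will do. For $|t-s_0|\le Jd^2$ set
\[
\Gamma=\big(J^{C_1}+q(t-s_0)\big)\,F\Big(\frac{|x|-r_1/2}{d}+C_2\frac{t-s_0}{Jd^2}\Big).
\]
Then $\nabla\Gamma$ is supported in $r_1/4\le|x|\le3r_1/4$, and $r_0\hat\ell<r_1/4$. Inequality \eqref{front} holds if first $C_2$ and then $J$ are large. Let $\theta^c$ be the function prescribed in (iii). Near $s_0$ we have $\mathcal P\theta^c>0$ and $\theta^c>\theta^b$.

\Step5 \emph{Gluing.} Each of $1+qt$, $\theta^a$, $\theta^b$, $\theta^c$ exceeds its predecessor on a short time interval on which $v=0$. There we pass from one to the next by $(1-\beta(t))\theta^-+\beta(t)\theta^+$, where $\beta$ increases from $0$ to $1$. This preserves $\mathcal P\theta>0$ and the lower bound on $\partial_t\theta$ for $|x|\ge r_0$.
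\end{proof}

We fix the cycle with $M\ge1+6/(1-\alpha)$. Note that
\begin{equation}\label{label}
\hat\ell\hat\rho^{1/3}=\hat\tau^{2/3}\hat\theta^{1/6}\le\tfrac12 .
\end{equation}

\subsection{Two stabilizing profiles}

Fix $\psi\in C_c^\infty(B_1)$ with $\Delta\psi(0)=\Delta^2\psi(0)=1$. Fix also a smooth $c_0$ on $[0,1]$ that increases from $\frac14$ to $\frac12$, with $c_0'>0$ in $(0,1)$ and all derivatives vanishing at the end points.

\begin{Lemma}[{\bf Stirring}]\label{Lstir}
There is $v^s\in C_c^\infty((0,1)\times B_1)$ whose flow at time $1$ is the identity, with the following properties. Let $\rho^s$ be the density transported by $v^s$ with $\rho^s(0)=1$. Then the triple $(\rho^s,v^s,c_0)$ has $\QQ>0$ on the support of $v^s$. The solution of the system linearized at this triple in $\RR^3$, with initial value $\ee$, satisfies $\lambda:=\sigma(1,0)\in(0,1)$.
\end{Lemma}

\begin{proof}
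Take $v^s=\omega\beta(t)\nabla\psi$ with $\beta\in C_c^\infty(0,1)$, $\int\beta=0$, and $\omega>0$ small. The solution equals $\ee+\omega f_1+O(\omega^2)$ in every $H^k$. Here $f_1$ solves the system linearized at $(1,0,c_0)$, with zero initial value and source $F_2=-\nu\beta\nabla\Delta\psi$. By Duhamel's formula, $\sigma_1(1,0)=\int\beta G\,{\rm d}t$, where $G(t)$ is the value $\sigma(1,0)$ for the solution that starts at time $t$ from $(0,-\nu\nabla\Delta\psi,0)$. Since $G'(1)=-\nu\neq0$, we can choose $\beta$ with $\int\beta G\,{\rm d}t=-1$. It remains to take $\omega$ small.
\end{proof}

\begin{Lemma}[{\bf Timing}]\label{Ltim}
There is a smooth non--decreasing $A$ on $[0,1]$, equal to $0$ near $0$ and to a constant $A_1>0$ near $1$, such that the solution of
\begin{equation}\label{ode}
\xi'=Ay,\qquad y'=-\tfrac\nu2A'\xi,\qquad\xi(0)=0,\quad y(0)=1
\end{equation}
satisfies $y(1)=0$.
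\end{Lemma}

\begin{proof}
Take $A=A_1A_0$, where $A_0$ is a fixed profile of this kind with $A_0(\frac12)=\frac12$ and $A_0(1)=1$. As long as $y\ge0$, the function $\xi$ does not decrease and $y$ does not increase. If $y>0$ on $[0,1]$, it follows that
\[
y(1)\le y(\tfrac12)\Big(1-\tfrac\nu4A_1^2\int_0^{1/2}A_0\Big),
\]
which is impossible for large $A_1$. Let $A_1>0$ be the smallest value for which $y$ has a zero in $[0,1]$. Then $y\ge0$ by continuity, so $y$ is non--increasing and $y(1)=0$.
\end{proof}

\subsection{The cascade}\label{cas}

Let $b\ge1$ be given. We shall choose large constants $C_*$, then $K$, and finally a large integer $m$. Until the end of Section \ref{L}, the constants $C,c$ and those implicit in $\lesssim$ and $O(\cdot)$ are independent of $C_*,K,m$, unless the dependence is indicated. Put
\[
N=m^4,\quad R=2^{m/3},\quad h=e^{-C_*m},\quad\ep=h^5,\quad\delta=A_1\ep/h,\quad\varphi(X)=\sum_{j=1}^3\cos X_j .
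\]
Let $\chi_0=\chi(2x/R)$. For $j\ge1$, let $\chi_j$ be a standard cut--off equal to $1$ on $B_{jR}$ and supported in $B_{(j+1)R}$.

Step $n\ge0$ occupies a time interval $[t_n,t_{n+1}]$. It is described in the units
\[
(\rho_n,\theta_n)=\big((PE)^n,\ \Theta E^{-n}\big),\qquad P=(2/\hat\tau)^m,\quad E=(2\hat\theta)^{-m}\ge P^{M-1},
\]
where $\Theta$ is a large number. The corresponding units of length and time are denoted by $\ell_n$ and $\tau_n$. We put $Z=\ell_n/\ell_{n+1}=P\sqrt E\ge2^m$.

At time $t_0$ the density is a smooth \emph{background} $\bar\rho$. In the units of step $0$ we require that the torus contains $B_{20R}$, and that
\begin{equation}\label{back}
\bar\rho=1\ \text{ in }B_{10R},\qquad|\log\bar\rho|\le b+1,\qquad\|\nabla\log\bar\rho\|_{C^3}\le1 .
\end{equation}
The temperature is always the sum of an \emph{active part} $\act$ and of the fronts $\Gamma$ left behind by all completed cycles. Each step starts, in its own units and with time reset to $0$, from the state
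\begin{equation}\label{start}
v=0,\qquad\theta=\act=\tfrac14,\qquad\rho=1+\Delta\Phi_-\qquad\text{in }B_{8R}.
\end{equation}
Here $\Phi_-=-\delta\ep_-^2\varphi(x/\ep_-)$ with $\ep\le\ep_-\le h^4$, except that $\Phi_-=0$ for $n=0$. The step has six phases, and $v$ is supported in $B_{4R}$ in all of them.

\begin{enumerate}[I.]
\item \emph{Erasing the old lattice} (duration $N$). In $B_{8R}$ let
\[
\rho=1+\Delta\big((1-\chi_3+\chi_3d(t))\Phi_-\big),\qquad\rho v=-d'(t)\nabla(\chi_3\Phi_-).
\]
Here $d=\exp(-m^2\beta(t/N))$ on $[0,N/2]$ and $d=e^{-m^2}(1-\beta(t/N-\frac12))$ on $[N/2,N]$. The fixed smooth function $\beta$ increases from $0$ near $0$ to $1$ near $\frac12$.
\item \emph{Waiting} (duration $N$). Here $v=0$. In I and II, $\act=\frac14+2^{-m}t$.
\item \emph{Stirring} (duration $1$). Here $v=v^s(t-2N)$ and $\act=c_0(t-2N)+2^{-m}t$.
\item \emph{Imprinting} (duration $h^2$). With $s=(t-2N-1)/h^2$ and $\Phi=-\delta\ep^2\varphi(x/\ep)$, let
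\[
\rho=1+A_1^{-1}A(s)\Delta(\chi_1\Phi),\qquad\rho v=-h^{-2}A_1^{-1}A'(s)\nabla(\chi_1\Phi)\qquad\text{in }B_{3R}.
\]
The function $\act(t)$ rises to $1$ and joins the adjacent phases smoothly. Its slope is at least $2^{-m}$, and at least $1$ on the support of $A'$.
\item \emph{Cooling.} We run $m$ cycles of Lemma \ref{Lcyc}, in the units $(\hat\rho^{\,j},\hat\theta^j)$, $j=0,\dots,m-1$. The cycle prescribes $v$ and $\act$. At its end, its front is removed from $\act$ and kept as a separate summand. In $B_R$,
\begin{equation}\label{lat}
\rho=\rho^\circ\big(1+\delta\varphi(X/\ep)\big).
\end{equation}
Here $X(t,x)$ is the position of the particle at the beginning of V, and $\rho^\circ$ is the density transported from the value $1$.
\item \emph{Heating} (duration $1/P$). Here $v=0$. The function $\act$ is the continuation of the linear function of time from Lemma \ref{Lcyc}(iii), plus a non--decreasing function $H(t)$. The latter vanishes initially, its derivatives of each order are at most $e^{Cm}$, and it makes $\act$ join phase I of the next step smoothly.
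\end{enumerate}

In the new units the ball $B_{r_0\hat\ell^m}$ has radius $r_02^{m/2}\ge8R$. The fronts vanish in this ball, and the flow of phase V is a dilation there. Hence \eqref{start} is reproduced, with $\ep_-=\ep\,2^{m/2}(\hat\ell\hat\rho^{1/3})^{-m}$, which lies in $[\ep,h^4]$ if $C_*$ is large.

Let $T=\lim t_n$, so that $T-t_n$ is comparable to $\tau_n$, with constants depending on $m$. After a cycle ends, the remaining time is less than $3s_0\hat\tau$ in its units. Thus its front is defined up to time $T$.

For $n\ge1$ let $B^n$ be the ball of physical radius $5R\ell_n$, and let $B^0=\TT$. The regions
\[
\Omega_n=\big([t_n,t_{n+1}]\times B^n\big)\cup\big([t_{n+1},T)\times(B^n\setminus B^{n+1})\big)
\]
cover $[t_0,T)\times\TT$.

\begin{Proposition}[{\bf The forcing}]\label{Pref}
Let $\vg=\mathcal G$ and $Q=\QQ$ be computed for $\bar\rho\equiv1$. Then $Q\ge0$ and $\vg,Q\in W^{1,\infty}(t_0,T;C^\alpha)$. For a general background, $(\rho,v,\theta)$ solves the NSF system with the forcing $\vg+\theta\nabla\log\bar\rho$ and $Q$. On $\Omega_n$, in the units of step $n$, the functions $\log\rho$, $v$, $\log\theta$, $\partial_t\theta$, $\partial_t\rho$ and their spatial derivatives up to order $4$ are bounded by a constant $C(m)$, independent of $n$ and $\Theta$.
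\end{Proposition}

\begin{proof}
Consider first the places where $v\ne0$ or $\nabla\act\ne0$. There $\theta=\act$. In phase I we have $|\nabla v|\lesssim\delta$, and in phase IV $|\nabla v|\lesssim h^2$, so the slope of $\act$ gives $\QQ\ge0$. In III and V, $\QQ\ge0$ follows from the strict inequalities in Lemmas \ref{Lstir} and \ref{Lcyc}, which survive the small changes made in $\theta$ and $\rho$.

Elsewhere all summands of $\theta$ are non--decreasing in time, and at most one front has a non--zero gradient. In the units of that front, $\rho\ge\hat\rho/2$. Moreover, one of the later summands has slope at least $q\hat\theta/\hat\tau$: it is $\act$ until the next cycle ends, and the front of that cycle afterwards. (If the next cycle belongs to the next step, the required slope in the units of that step is $q4^{-m}\le2^{-m}$.) Hence \eqref{front} gives $\QQ\ge0$.

The background matters only where $v=0$ and $\nabla\theta=0$, which proves the second assertion.

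On $\Omega_n$, $n\ge1$, the density and velocity do not depend on $n$ when expressed in the units of step $n$. On $\Omega_0$ they differ only through the background and the absence of an old lattice. For $t\ge t_{n+1}$ we have $v=0$ on $\Omega_n$, and the later steps only add functions of time to the temperature. These have two bounded derivatives because $E\ge P^2$. This gives the stated bounds. It also gives, in physical units,
\[
|\partial_t^i\nabla^k\vg|\le C(m)\rho_n\theta_n^{3/2}\tau_n^{-i}\ell_n^{-k},\qquad
|\partial_t^i\nabla^kQ|\le C(m)\rho_n\theta_n^{2}\tau_n^{-i}\ell_n^{-k}\qquad\text{on }\Omega_n,\quad i,k\le1 .
\]
From one step to the next, $\rho_n\theta_n^{3/2}\tau_n^{-1}\ell_n^{-\alpha}$ is multiplied by $P^{2+\alpha}E^{-(1-\alpha)/2}\le1$. Therefore, for $t\in[t_n,t_{n+1}]$,
\[
|\partial_t^i\nabla^k(\vg,Q)|\le C(m,\Theta)(|x|+\ell_n)^{\alpha-k},\qquad i,k\le1 .
\]
The H\"older bounds follow.
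\end{proof}

\section{Linear stability}\label{L}

In this section we work in one step, in its units. All constants are independent of $n$, $\Theta$ and $\bar\rho$. We write $\Pi$ for any bound of the form $m^{C_K}$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\subsection{Weighted energy estimates}

We use the weights
\[
W=\langle x/N\rangle^{-2K},\qquad W_*=e^{-\langle x/N\rangle}+e^{-N}W,
\]
with $x$ in the fundamental cube of the torus. Either weight $\WW$ satisfies $|\nabla\WW|\le C_K\WW/N$ everywhere, and $|\nabla\WW|\le C_K\WW/|x|$ for $|x|\ge R$. Moreover,
\begin{equation}\label{Wst}
W_*\le C_Ke^{-N/2}W\qquad\text{for }|x|\ge N^2.
\end{equation}
Put
\[
\|f\|_\WW^2=\int\WW\rho\Big(\theta\sigma^2+|w|^2+c_v\frac{z^2}\theta\Big){\rm d}x,\qquad
\mathcal D=\int\WW\Big(|\nabla w|^2+\frac{|\nabla z|^2}\theta\Big){\rm d}x .
\]

\begin{Lemma}[{\bf Energy estimates}]\label{Len}
Let $f$ solve \eqref{L1}--\eqref{L3}, and let $F=(F_1,F_2/\rho,F_3/\rho)$. On each phase,
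\[
\sup_t\|f\|_\WW+\Big(\int\mathcal D\,{\rm d}t\Big)^{1/2}\le\Lambda\Big(\|f_{\rm initial}\|_\WW+\int\|F\|_\WW\,{\rm d}t+\Big(\iint\WW|\mathbb F|^2\Big)^{1/2}\Big),
\]
where we may take
\begin{enumerate}[(a)]
\item $\Lambda=C(m,K,C_*)$ in every phase;
\item $\Lambda=C_K$ in {\rm II} and {\rm III}, and also in {\rm I} if $F_1=0$;
\item $\Lambda=C_K$ in {\rm IV}, if $\|f\|^2_\WW$ is replaced by $\|f\|_\WW^2+h^{-2}\int\WW\chi_2\sigma^2$, and likewise for $F$;
\item $\Lambda=C_Ke^{Cm}$ in {\rm V} and {\rm VI}.
\end{enumerate}
\end{Lemma}

\begin{proof}
\Step1 Multiply the three equations by $\WW\rho\theta\sigma$, $\WW w$ and $\WW z/\theta$. The terms containing $\nabla\rho$ disappear after integration by parts:
\begin{align*}
\int\WW\theta\big(\sigma\Div(\rho w)+\rho w\cdot\nabla\sigma\big)&=-\int\rho\sigma w\cdot\nabla(\WW\theta),\\
\int\WW\big(w\cdot\nabla(\rho z)+\rho z\Div w\big)&=-\int\rho z\,w\cdot\nabla\WW .
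\end{align*}
Young's inequality then gives
\begin{equation}\label{en}
\begin{split}
\frac{\rm d}{{\rm d}t}\|f\|_\WW^2+c\mathcal D\le{}&C\sup_x\varpi\;\|f\|_\WW^2+2\int\WW(F_2-\sigma\LL v)\cdot w\\
&+C\|(F_1,0,F_3/\rho)\|_\WW\|f\|_\WW+C\int\WW|\mathbb F|^2,
\end{split}
\end{equation}
where
\[
\varpi=|\nabla v|+\frac{|D_t\theta|}\theta+\frac{|\nabla\theta|}{\sqrt\theta}+\frac{|\Delta\theta|+|\nabla v|^2}{\rho\theta}+\frac{|\nabla\theta|^2}{\rho\theta^2}+(|v|+\sqrt\theta)\frac{|\nabla\WW|}\WW+\frac{|\nabla\WW|^2}{\rho\WW^2}.
\]

\Step2 We bound $\varpi$. Number all cycles consecutively, and let $\rho_{(k)},\theta_{(k)},\ell_{(k)},\tau_{(k)}$ be their units. The front $\Gamma_k$ is $O(\theta_{(k)})$ and is supported in $|x|\gtrsim\ell_{(k)}$. On its support $\theta\gtrsim\theta_{(k)}$, and $\rho\gtrsim\rho_{(k)}$ where $\nabla\Gamma_k\ne0$. Hence its derivatives contribute $O(1/\tau_{(k)})$ to $\varpi$, and $\sqrt{\Gamma_k}\lesssim|x|/\tau_{(k)}$.

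Cycles of earlier steps have $\tau_{(k)}\ge2^m$, and these numbers grow geometrically as $k$ decreases. In the shell $r_0\ell_{(k+1)}\le|x|\le r_0\ell_{(k)}$ of a completed cycle, $\rho$ is comparable to $\rho_{(k)}$, so that $\rho|x|^2\gtrsim\tau_{(k+1)}$. Together with \eqref{back}, this shows
\begin{equation}\label{far}
\sqrt\theta\lesssim1+2^{-m}|x|;\qquad\rho\gtrsim1\ \text{ in }B_{8R};\qquad\rho\lesssim1,\ \ \rho|x|^2\gtrsim R^2\ \text{ outside }B_{8R}.
\end{equation}
Thus the weight and the old fronts contribute at most $C_K/N$ to $\varpi$. The remaining terms have time integral $O(1)$ over I--IV, $O(1)$ over each cycle, and $O(m)$ over VI. Consequently,
\begin{equation}\label{rate}
\int_{\rm I-IV}\sup_x\varpi\,{\rm d}t\le C_K,\qquad\int_{\rm V-VI}\sup_x\varpi\,{\rm d}t\le C_K+Cm .
\end{equation}
The term $\sigma\LL v$ adds the rate $|\LL v|/(\rho\sqrt\theta)$. Its time integral is $O(1)$ over III and over each cycle. This proves (a), (d), and (b) for II and III.

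\Step3 In the second half of phase I, $|\LL v|\lesssim e^{-m^2}/h$ is negligible. In the first half put $r=\partial_t\log(1-\chi_3+\chi_3d)$. Then $|r|\lesssim m^{-2}$ and $|D_tr|\lesssim m^{-4}$. Since $\LL\nabla=\nu\nabla\Delta$ and $|\nabla\Delta\Phi_-|\lesssim1/h$, the formulas for $\rho$ and $v$ give
\[
\LL v=-\nu r\nabla\log\rho+O(\delta/h).
\]
By \eqref{L1} with $F_1=0$,
\[
-2\int\WW\sigma\LL v\cdot w=-2\nu\int\WW r\sigma(D_t\sigma+\Div w)+O(h^3)\|f\|_\WW^2 .
\]
We add $\nu\int\WW r\sigma^2$ to the energy, which gives an equivalent quantity and cancels the term with $D_t\sigma$. What remains is at most $\frac c2\mathcal D+C_Km^{-4}\|f\|_\WW^2$. As $N=m^4$, (b) follows.

\Step4 In phase IV we have $|\LL v|\lesssim h^{-3}\chi_2$, and $|\nabla\log\rho|\lesssim h^{-1}$ in $B_{3R}$. Add to \eqref{en} equation \eqref{L1} tested with $2h^{-2}\WW\chi_2\sigma$. The new terms are bounded, apart from the source, by
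\[
C\int\WW\chi_2|\sigma|\big(h^{-3}|w|+h^{-2}|\nabla w|\big)+C_Kh^{-2}\int\WW\chi_2\sigma^2 .
\]
This is at most $\frac c2\mathcal D$ plus $C_Kh^{-2}$ times the augmented energy. The phase has length $h^2$, which proves (c).
\end{proof}

\subsection{Contraction}

\begin{Proposition}[{\bf One step of the linearized system}]\label{Plin}
Let $C_*$, $K$ and $m$ be large, in this order. Let $f$ solve the linearized system, with $f(t_n)=s\ee+\tilde f$ and $s\in\RR$. Then, in the units of step $n+1$, $f(t_{n+1})=s'\ee+\tilde f'$, where
\begin{equation}\label{lin}
|s'-\lambda s|\le o(1)|s|+\Pi\|\tilde f\|_W,\qquad\|\tilde f'\|_W\le\Pi\,2^{-m}\big(|s|+\|\tilde f\|_W\big),
\end{equation}
and $o(1)\to0$ as $m\to\infty$.
\end{Proposition}

\begin{proof}
We normalize $|s|+\|\tilde f\|_W=1$.

\Step1 \emph{Erasing.} The constant $\ee$ solves \eqref{L1}--\eqref{L3} with $F_1=F_2=0$, $\mathbb F=\Ss(\nabla v)$ and $F_3=\kappa\Delta\theta+\Ss(\nabla v):\nabla v$. In $B_{8R}$ these sources are $O(\delta)$. Outside, $|\Delta\theta|\lesssim\rho\theta$, and \eqref{far} gives
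\begin{equation}\label{tail}
\int_{|x|\ge8R}W\rho\theta\,{\rm d}x\le C_KN^{2K}R^{5-2K}.
\end{equation}
For $K\ge10$, Lemma \ref{Len}(b) yields $f(N)=s\ee+\tilde f_1$ with $\|\tilde f_1\|_W\le C_K(\|\tilde f\|_W+2^{-m}|s|)$.

\Step2 \emph{Waiting.} Write $\theta=\act(t)$ here. Let $k=(\sigma,w,z)$ solve the system linearized at $(1,0,\theta)$ in $\RR^3$, starting from $1_{B_{N^2}}\tilde f_1$. This initial value has $L^2$ norm at most $\Pi\|\tilde f_1\|_W$. For a frequency $|\zeta|\ge1$ consider
\[
\theta|\hat\sigma|^2+|\hat w|^2+c_v|\hat z|^2/\theta+\iota|\zeta|^{-2}{\rm Re}\big(i\zeta\hat\sigma\cdot\overline{\hat w}\big).
\]
The derivative of the first three terms is at most $-c|\zeta|^2(|\hat w|^2+|\hat z|^2)+C2^{-m}|\hat\sigma|^2$. The derivative of the last one is at most $\iota(-\frac\theta2|\hat\sigma|^2+C|\zeta|^2|\hat w|^2+C|\hat z|^2)$. For a small fixed $\iota$, the functional therefore decays like $e^{-ct}$. Hence $k(2N)=k^\flat+O(e^{-cN})$ in $L^2$, where $k^\flat$ has frequencies in $|\zeta|\le1$ and $\|k^\flat\|_{H^j}\le C_j\Pi\|\tilde f_1\|_W$.

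Now apply Lemma \ref{Len}(b), with the weight $W_*$, to $f-\chi_0(s\ee+k)$. Its initial value and its sources are supported in $|x|\ge N^2$, so they are $O(e^{-cN})$ by \eqref{Wst}. Thus
\[
\|f(2N)-\chi_0(s\ee+k^\flat)\|_{W_*}\le e^{-cN}.
\]
From now on we disregard sources containing derivatives of $\chi_0$. They are $O(e^{-cN})$ for the same reason, and $e^{-cN}$ is smaller than any fixed power of $h$.

\Step3 \emph{Stirring.} Evolve $s\ee+k^\flat$ by the system linearized at $(\rho^s,v^s,\act)$ in $\RR^3$. Its coefficients tend to those of Lemma \ref{Lstir} as $m\to\infty$. We obtain a smooth $(\sigma_*,w_*,z_*)$, bounded by $\Pi$ in $C^6(\RR^3)$. At the end of phase III it approximates $f$, after multiplication by $\chi_0$, up to $e^{-cN}$ in $\|\cdot\|_{W_*}$. We put
\[
s'=\sigma_*(0)=(\lambda+o(1))s+O(\Pi\|\tilde f_1\|_W).
\]
This gives the first inequality in \eqref{lin}.

\Step4 \emph{Imprinting.} Write $S_j=\sin(x_j/\ep)$, and let $e_j$ be the coordinate vectors. In $B_R$ we have $\rho=1+O(h^4)$, $|v|\lesssim\ep h^2$, $|\nabla v|\lesssim h^2$, and
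\[
\nabla\log\rho=-\frac Ah\sum_jS_je_j+O(h^3),\qquad\LL v=\frac{\nu A'}{h^3}\sum_jS_je_j+O(h).
\]
Let $\xi,y$ solve \eqref{ode} in the rescaled time of phase IV. Consider the approximate solution
\[
\chi_0\Big(\sigma_*+h\xi\sum_jw_{*,j}S_j,\ \ y\,w_*,\ \ z_*\Big).
\]
In \eqref{L1} the terms of order $h^{-1}$ cancel because $\xi'=Ay$. In \eqref{L2} the terms of order $h^{-2}$ are
\[
h^{-2}\Big(y'w_*+\nu A'\xi\sum_{j,k}w_{*,j}S_jS_ke_k\Big)=h^{-2}\nu A'\xi\sum_{j,k}w_{*,j}\big(S_jS_k-\tfrac12\delta_{jk}\big)e_k .
\]
Each $S_jS_k-\frac12\delta_{jk}$ is the divergence of a field of size $\ep$. For the remaining large terms we use
\[
\sigma_*\LL v=\Div(\sigma_*\Ss(\nabla v))-\Ss(\nabla v)\nabla\sigma_*,\qquad\rho\theta\nabla\sigma=\nabla(\rho\theta\sigma)-\theta\sigma\nabla\rho .
\]
The approximate solution thus has sources with $|F_1|+|F_3|+|\mathbb F|\le\Pi$ and $|F_2|\le\Pi/h$. By Lemma \ref{Len}(c), the error is at most $\Pi h$. Since $y(1)=0$, at the end of phase IV we get
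\begin{equation}\label{prep}
\|f-\chi_0(\sigma_*,0,z_*)\|_{W_*}\le\Pi h .
\end{equation}

\Step5 \emph{The pinned system.} In phases V and VI, let $\theta^\circ$ be the sum of $\act$ and the fronts of the present step. It is defined on $\RR^3$ and equals $\theta$ in $B_{8R}$. Let $\mathcal P^\circ$ be the operator $\mathcal P$ with the density $\rho^\circ$. Define $\sigma^p=\sigma_*(X(t,x))$, and let $z^p$ be the bounded solution in $\RR^3$ of
\[
\mathcal P^\circ z^p=-\sigma^p\big(\kappa\Delta\theta^\circ+\Ss(\nabla v):\nabla v\big),\qquad z^p=z_*\ \text{ initially}.
\]
Let $\theta^\flat=\theta^\circ-H$ be the temperature without the final heating. As in Proposition \ref{Pref}, $\mathcal P^\circ\theta^\flat\ge0$. Moreover, $|\kappa\Delta\theta^\circ+\Ss(\nabla v):\nabla v|\le\varpi_1(t)\rho^\circ\theta^\flat$ with $\int\varpi_1\,{\rm d}t\lesssim m$. Comparison with $\Pi(1+\int^t\varpi_1)\theta^\flat$ gives
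\begin{equation}\label{zp}
|z^p|\le\Pi\,\theta^\flat .
\end{equation}
The map $X$, its inverse, and the coefficients of $\mathcal P^\circ$ have derivatives of any fixed order bounded by $e^{Cm}$, and $1\lesssim\rho^\circ\le e^{Cm}$. By parabolic regularity, the derivatives of $\sigma^p$ and $z^p$ used below are at most $\Pi e^{Cm}$.

\Step6 \emph{Pinning.} Let $f^e=f-\chi_0(\sigma^p,0,z^p)$, and denote its components by $(\sigma,w,z)$. It solves \eqref{L1} with $F_1=0$. By \eqref{lat}, its sources $F_2,\mathbb F,F_3$ are $O(\delta\Pi e^{Cm})$, except for the contribution $-\chi_0\mathbf R$ to $F_2$, where
\[
\mathbf R=\nabla(\rho^\circ z^p)+\rho^\circ\theta\nabla\sigma^p+\sigma^p\LL v .
\]
This force is not small, but we claim that it does almost no work. Now write $S_j=\sin(X_j/\ep)$. In $B_R$, equation \eqref{L1} reads
\begin{equation}\label{pin}
\sum_jS_j\,w\cdot\nabla X_j=\frac h{A_1}\big(1+\delta\varphi(X/\ep)\big)\big(D_t\sigma+\Div w+w\cdot\nabla\log\rho^\circ\big).
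\end{equation}
Expand $W_*\chi_0\mathbf R=\sum_ka_k\nabla X_k$, so that $|a_k|+|\nabla a_k|+|D_ta_k|\le\Pi e^{Cm}W_*$. Multiply \eqref{pin} by $2\sum_ka_kS_k$ and integrate in space and time.

On the left we obtain $\iint W_*\chi_0\mathbf R\cdot w$, plus terms with the factors $2S_jS_k-\delta_{jk}$. The latter gain a factor $\ep$ after one integration by parts in $X$. On the right we integrate $D_t\sigma$ by parts, which costs nothing because $D_tX=0$. Hence, for every $t$,
\[
\Big|\int^t\!\!\int W_*\chi_0\mathbf R\cdot w\Big|\le\Pi e^{Cm}h\Big(\sup_{t'\le t}\|f^e\|_{W_*}+\Big(\int^t\mathcal D\Big)^{1/2}\Big).
\]
We insert this in the time integral of \eqref{en}. By \eqref{rate}, \eqref{prep} and Gronwall's lemma,
\begin{equation}\label{err}
\|f^e(t_{n+1})\|_{W_*}\le\Pi e^{Cm}h .
\end{equation}

\Step7 \emph{Change of units.} Passing to the units of step $n+1$ multiplies the unweighted energy by $Z^3/P\le e^{Cm}$. We split the new variable $x'=Zx$ at $|x'|=8R$.

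For $|x'|\le8R$ we have $W_*\gtrsim1$ and $\chi_0=1$. By \eqref{err}, $f^e$ contributes at most $\Pi e^{Cm}h$, which is at most $\Pi2^{-m}$ once $C_*$ is large. By \eqref{label}, $|X|\le r_02^{-m}$ there, so $|\sigma^p-s'|\le\Pi2^{-m}$. By \eqref{zp}, $|z^p|\le\Pi2^{-m}$ in the new units.

For $|x'|\ge8R$ we have $W(x')\le(2N^2/R^2)^KW(x)$. Lemma \ref{Len} gives the crude bound $\|f(t_{n+1})\|_W\le\Pi e^{Cm}/h$ in the old units. So $f$ contributes at most $\Pi e^{Cm}h^{-1}R^{-K}$, which is at most $\Pi2^{-m}$ once $K$ is large. The contribution of $s'\ee$ is controlled by \eqref{tail}. This proves \eqref{lin}.
\end{proof}

Define
\[
[f]=\inf_{s\in\RR}\big(|s|+2^{m/2}\|f-s\ee\|_W\big).
\]
For fixed $m$ this norm is equivalent to $\|f\|_W$. By \eqref{lin}, for large $m$ every solution of the linearized system satisfies
\begin{equation}\label{con}
[f(t_{n+1})]\le\frac{1+\lambda}2\,[f(t_n)],
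\end{equation}
each side being computed in the units of the step that starts at that time.

\section{Nonlinear stability}\label{N}

We now fix $C_*$, $K$ and $m$, subject to two further largeness conditions that appear in Steps 2 and 3 below. From here on, constants may depend on these numbers, but not on $n$, $\Theta$ or $\bar\rho$.

For a time interval $I$ let
\[
\|f\|_I=\sup_x\Big(\|f\|_{L^\infty(I;H^2(B_1(x)))}+\|(w,z)\|_{L^2(I;H^3(B_1(x)))}\Big).
\]
We extend the reference solution to $I_0=[t_0-\tau_0,t_0]$ by $(\bar\rho,0,\theta(t))$. Here $\theta(t)$ is a fixed smooth non--decreasing function in the units of step $0$, which vanishes near $t_0-\tau_0$ and joins phase I smoothly. On $I_0$ we put $\vg=0$ and $Q=c_v\theta'$.

\begin{Proposition}[{\bf Stability of the cascade}]\label{Pnon}
There is $\epsilon_*>0$ with the following property. Let $(\vr,\vu,\vt)=(\rho e^\sigma,v+w,\theta+z)$ be a smooth solution of the NSF system on $I_0$, with $\vt>0$ and the forcing $\vg,Q$. Suppose that, in the units of step $0$,
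\[
\epsilon_0:=\|f\|_{I_0}+\|\nabla\log\bar\rho\|_{C^3}\le\epsilon_* .
\]
Then the solution exists for $t<T$, and $|\sigma|+|w|+|z|\le C\epsilon_0$ on each $\Omega_n$, in the units of step $n$.
\end{Proposition}

\begin{proof}
To each $(t',x')\in\Omega_n$ attach the cylinder $\mathcal C=(t'-r\tau_n,t')\times B_{r\ell_n}(x')$. Here $r>0$ is fixed so small that the doubled cylinder meets at most $\Omega_{n-1}$, $\Omega_n$, $\Omega_{n+1}$ and $I_0\times\TT$. Norms on $\mathcal C$ are computed in the units of step $n$.

Fix $t<\min\{T,\Tm\}$, and take suprema over all cylinders with $t'\le t$:
\[
\XX_j=\sup_{\mathcal C}\Big(\|f\|_{L^\infty H^j(\mathcal C)}+\|(w,z)\|_{L^2H^{j+1}(\mathcal C)}\Big)\quad(j=1,2),\qquad\XX_0=\sup_{\mathcal C}\|f\|_{L^\infty L^2(\mathcal C)} .
\]
By a finite covering, these quantities and $\epsilon_0$ also control the norms on doubled cylinders. Assume $\XX_2\le1$, and put $\mathcal E=\XX_2^2+\epsilon_0$.

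The perturbation solves \eqref{L1}--\eqref{L3} with $\mathbb F=0$ and
\begin{align*}
F_1&=-w\cdot\nabla\sigma,\\
F_2&=-\rho(w\cdot\nabla w+z\nabla\sigma)+(e^{-\sigma}-1)\LL w+(e^{-\sigma}-1+\sigma)\LL v-\rho\theta\nabla\log\bar\rho,\\
F_3&=-\rho(c_vw\cdot\nabla z+z\Div w)+(e^{-\sigma}-1)\big(\kappa\Delta z+2\Ss(\nabla v):\nabla w\big)\\
&\qquad+(e^{-\sigma}-1+\sigma)\big(\kappa\Delta\theta+\Ss(\nabla v):\nabla v\big)+e^{-\sigma}\Ss(\nabla w):\nabla w .
\end{align*}
Since $H^2\cdot H^1\subset H^1$ in dimension three, $\|F\|_{L^2H^1(\mathcal C)}\lesssim\mathcal E$. The equations also give $\|\partial_tf\|_{L^2L^2(\mathcal C)}\lesssim\XX_2+\epsilon_0$.

\Step1 \emph{Velocity and temperature.} We use the interior estimates for the parabolic operators $\rho\partial_t-\LL$ and $c_v\rho\partial_t-\kappa\Delta$. By Proposition \ref{Pref} their constants are uniform, and
\begin{equation}\label{n1}
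\|(w,z)\|_{L^\infty H^2\cap L^2H^3(\mathcal C)}\lesssim\sup_{\mathcal C'}\|\sigma\|_{L^\infty H^2(\mathcal C')}+\XX_1+\mathcal E .
\end{equation}

\Step2 \emph{Density.} Put $Y=\Delta\sigma+\nu^{-1}\Div(\rho w)$. Add $\nu\Delta$ of \eqref{L1} to the divergence of \eqref{L2}. The terms $\nu\Delta\Div w$ cancel, and we obtain
\[
\nu(D_t+w\cdot\nabla)Y+\rho\theta Y=-2\nu\,\partial_iv_j\,\partial_i\partial_j\sigma+\mathcal R,\qquad\|\mathcal R\|_{L^2L^2(\mathcal C)}\lesssim\XX_1+\mathcal E .
\]
Indeed, the linear part of $\mathcal R$ contains at most one derivative of $\sigma$ and two of $(w,z)$. The rest consists of $\Div F_2$ and terms of the types $\nabla w\,\nabla^2\sigma$, $\Delta w\cdot\nabla\sigma$ and $w\cdot\nabla\Div(\rho w)$.

During step $n$, test this equation with $\chi_6^2Y$. Since $\chi_6=1$ on the support of $v$,
\[
\|\nabla^2\sigma\|_{L^2({\rm supp}\,v)}\le\|\Delta(\chi_6\sigma)\|_{L^2}\le\|\chi_6Y\|_{L^2}+C(\XX_1+\epsilon_0).
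\]
Therefore
\[
\frac{\rm d}{{\rm d}t}\|\chi_6Y\|_{L^2}\le\Big(C'\|\nabla v\|_{L^\infty}-\nu^{-1}\inf_{B_{7R}}\rho\theta\Big)\|\chi_6Y\|_{L^2}+\mathcal R_1(t),\qquad\int\mathcal R_1\,{\rm d}t\lesssim\XX_1+\mathcal E,
\]
where $C'$ is an absolute constant. Over the step, $\int\|\nabla v\|_{L^\infty}\,{\rm d}t\le C''m$ with $C''$ independent of $m$, while $\rho\theta\ge\frac15$ in $B_{7R}$ during phases I and II. As $N=m^4$, the amplification factor over one step is at most $\frac12$ if $m$ is large.

Passing to the next units only decreases the $L^2$ norm of $Y$, and the next cut--off is supported in $\{\chi_6=1\}$. By induction, $\|\chi_6Y\|_{L^2}\lesssim\XX_1+\mathcal E$ throughout every step.

On the rest of $\Omega_n$, that is, for $t\ge t_{n+1}$, and for $n=0$ also outside $B_{5R}$, we have $v=0$ during a time interval of bounded length. The same computation with a fixed local cut--off extends the bound on $Y$ to these places. Interior elliptic regularity and \eqref{n1} now give $\XX_2\lesssim\XX_1+\mathcal E$. By interpolation, $\XX_1\le\iota\XX_2+C_\iota\XX_0$ for every $\iota>0$. Hence
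\begin{equation}\label{n2}
\XX_2\le C(\XX_0+\mathcal E).
\end{equation}

\Step3 \emph{The lowest norm.} During step $n$, the part of $F$ located in $\Omega_j$, $j\le n$, contributes at most
\[
C\big(e^{C''m}Z^{-K}\big)^{n-j}\mathcal E
\]
to $\int\|F\|_W\,{\rm d}t$. Here $e^{C''m}$ accounts for one change of units, with $C''$ independent of $K$ and $m$, and $Z^{-K}$ comes from the weight. For $j=0$ we also use that $W$ is integrable. Since $Z\ge2^m$, the sum over $j$ is $O(\mathcal E)$ if $K$ is large.

By \eqref{con} and Lemma \ref{Len}(a), $[f(t_{n+1})]\le\frac{1+\lambda}2[f(t_n)]+C\mathcal E$. Consequently, $\|f\|_W\lesssim\mathcal E$ at all times, in the units of the current step.

Consider a cylinder of $\Omega_n$ whose center lies in $B_{6R}$, and an integer $k\ge1$. Up to time $t_{n+k}$, the last estimate bounds the $L^2$ norm of $f$ on its ball by $C_k\mathcal E$. The time left after $t_{n+k}$ is $O(P^{-k})$. Hence the bound on $\partial_tf$ yields
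\begin{equation}\label{n3}
\|f\|_{L^\infty L^2(\mathcal C)}\le C_k\mathcal E+CP^{-k/2}\XX_2 .
\end{equation}
The other cylinders belong to $\Omega_0$ and lie where $v=0$. There we use the energy identity of Lemma \ref{Len}, with the square of a local cut--off as the weight. It bounds the growth of the energy in a ball by $C$ times the energy in the doubled ball, plus the sources. The time interval has bounded length, so Gronwall's lemma, applied to the supremum over such balls, extends \eqref{n3} to them. The constant in front of $P^{-k/2}$ remains independent of $k$.

\Step4 \emph{Conclusion.} Choosing $k$ large, we infer from \eqref{n2} and \eqref{n3} that $\XX_2\le C(\XX_2^2+\epsilon_0)$. As a function of $t$, the quantity $\XX_2$ is initially $O(\epsilon_0)$. It is continuous except at the times $t_n$, where it increases at most by a fixed factor. For small $\epsilon_0$ we conclude that $\XX_2\le C\epsilon_0$ for all $t<\min\{T,\Tm\}$. This gives the pointwise bounds, and Theorem \ref{TA}(b) gives $\Tm\ge T$.
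\end{proof}

\section{Large data}\label{E}

It remains to steer all of $\mathcal K$, by one smooth forcing, into the range of Proposition \ref{Pnon}. At a small enough scale the initial velocity and temperature are negligible, and the density is almost constant. Only the unknown value $\vr(0)$ has to be corrected.

\subsection{Approximate solutions}

Let $H^2_{\rm ul}$ denote the supremum of the $H^2$ norms over unit balls.

\begin{Lemma}\label{Lul}
Let $(\rho,v,\theta)$ be smooth on $[0,1]$ times a torus of side at least $2$, with $\|(\log\rho,v,\theta)\|_{C^4}\le\Lambda$. Suppose that it satisfies the NSF system, divided by $\rho$, with a smooth forcing $\vg$, $Q\ge0$, up to errors of size $\epsilon$ in $L^\infty(0,1;C^2)$. Consider smooth admissible data with $\|f(0)\|_{H^2_{\rm ul}}\le\epsilon$. If $\epsilon\le\epsilon(\Lambda)$, then the corresponding solution exists on $[0,1]$, and $\|f\|_{[0,1]}\le C(\Lambda)\epsilon$.
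\end{Lemma}

\begin{proof}
Let $I$ be a time interval of length $\iota$ on which $\|f\|_I\le1$. Apply the localized $H^2$ transport estimate to \eqref{L1}, and the localized parabolic estimates to \eqref{L2} and \eqref{L3}. The linear terms moved to the right--hand sides are controlled by $\|w\|_{L^1H^3}+\|f\|_{L^2H^2}\lesssim\iota^{1/2}\|f\|_I$. The nonlinear terms are those of Section \ref{N}. Thus
\[
\|f\|_I\le C(\Lambda)\big(\|f_{\rm initial}\|_{H^2_{\rm ul}}+\iota^{1/2}\|f\|_I+\|f\|_I^2+\epsilon\big).
\]
No lower bound on $\theta$ is used. We fix $\iota=\iota(\Lambda)$ small, iterate, and use Theorem \ref{TA}(b).
\end{proof}

\subsection{Resetting the density}

\begin{Proposition}\label{Pres}
Let $\mathcal K$ be a set of smooth admissible data, bounded in $H^2$, with $|\log\vr_0|\le b$. Let $0<\iota<1$. There is a smooth force, compactly supported in an arbitrarily short time interval, such that all solutions with data in $\mathcal K$ and $Q=0$ exist on this interval. They remain uniformly bounded in $H^2$, and their final states satisfy
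\[
|\log\vr|\le b+1\ \text{ in }\TT,\qquad|\log\vr(0)|\le\iota .
\]
\end{Proposition}

\begin{proof}
\Step1 \emph{Linear response.} For $|y|\le b+1$ and $\beta\in C_c^\infty(0,1)$, solve in $\RR^3$
\[
\partial_tw_1=e^{-y}\LL w_1+\beta(t)\nabla\psi,\qquad\partial_t\sigma_1=-\Div w_1,\qquad(\sigma_1,w_1)(0)=0 .
\]
The solution is bounded in the Schwartz class, uniformly in $y$. Its value $\sigma_1(1,0)$ is
\[
\mathcal F(y)=\int_0^1\beta(t)G_y(1-t)\,{\rm d}t,\qquad G_y(t)=-\int_0^t\big(\exp(s\nu e^{-y}\Delta)\Delta\psi\big)(0)\,{\rm d}s .
\]
We have $G_y'(0)-\nu^{-1}G_y''(0)=e^{-y}-1$. Approximating derivatives of the Dirac mass at $t=1$, we can therefore fix $\beta$ such that
\begin{equation}\label{resp}
|\mathcal F(y)-(e^{-y}-1)|\le\iota/10\qquad\text{for }|y|\le b+1 .
\end{equation}

\Step2 \emph{One pulse.} Take a set of states bounded in $H^2$, with $|\log\vr|\le b+1$, and pass to the units $(1,\Theta')$ with $\Theta'\to\infty$. Then $\vu$ and $\vt$ tend to $0$ in $H^2_{\rm ul}$, and $\nabla\log\vr$ tends to $0$ in $H^1_{\rm ul}$, uniformly on the set. Let $\varsigma$ be the mollification of $\log\vr$ at unit scale. All its derivatives of positive order tend to $0$, and so does $\varsigma-\log\vr$ in $H^2_{\rm ul}$.

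Apply the force $\omega\beta\nabla\psi$ for one unit of time. With $y=\log\vr(0)$ and $\tilde\chi=\chi(\Theta'^{-1/8}x)$, the triple
\[
\log\rho=\varsigma+\omega\tilde\chi\sigma_1,\qquad v=\omega\tilde\chi w_1,\qquad\theta=0
\]
is an approximate solution with errors $O(\omega^2)+o(1)$. Here we used that $\varsigma=y+o(1)$ on the support of $\tilde\chi$. Let $\omega$ be small, and take $\Theta'$ so large that $o(1)\le\omega^2$. By Lemma \ref{Lul}, the solutions exist, and the pulse changes $\log\vr$ by
\[
\omega\tilde\chi\sigma_1(1,\cdot)+O(\omega^2).
\]
The constant depends only on $b$ and $\beta$. The new states again form a bounded set in $H^2$.

\Step3 \emph{Iteration.} We repeat the pulse with the same $\omega$, each time choosing a new $\Theta'$. The values at the origin obey
\[
y_{j+1}=y_j+\omega\mathcal F(y_j)+O(\omega^2).
\]
By \eqref{resp}, for small $\omega$ they move towards $0$ by at least $\iota\omega/5$ whenever $|y_j|\ge\iota/2$. Hence $|y_j|\le b$ for all $j$, and $|y_j|\le\iota$ after $\lceil5b/(\iota\omega)\rceil$ pulses.

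On the support of $\tilde\chi$ a pulse leaves $\log\vr=y_j+O(\omega)$. Elsewhere it changes $\log\vr$ by $O(\omega^2)$. So $|\log\vr|\le b+O(\omega)\le b+1$ throughout, which justifies the iteration. The total duration is the sum of the numbers $1/\Theta'$, and is as small as we please.
\end{proof}

\subsection{Proof of Theorem \ref{TM}}

Choose $b\ge1$ with $|\log\vr_0|\le b$ on $\mathcal K$. Let $\mathcal K'$ consist of all mollifications of elements of $\mathcal K$. It satisfies the same bounds. The numbers $\alpha$ and $b$ determine the cascade, up to the choice of $\Theta$, and the threshold $\epsilon_*$ of Proposition \ref{Pnon}.

Apply Proposition \ref{Pres} to $\mathcal K'$, with a small $\iota$. Let the interval $I_0$ begin when the last pulse ends, and take $\Theta$ large. In the units $(1,\Theta)$, let $\varsigma$ be the mollification of $\log\vr$ at that moment, as in the preceding proof. Choose the background
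\[
\log\bar\rho=\big(1-\chi(x/(10R))\big)\varsigma .
\]
It depends on the solution, but the forcing does not. In $B_{20R}$ we have $|\varsigma|\le\iota+o(1)$ as $\Theta\to\infty$. Hence \eqref{back} holds. Moreover, $\nabla\log\bar\rho$ in $C^3$ and the initial perturbation in $H^2_{\rm ul}$ are $O(\iota)+o(1)$, uniformly on $\mathcal K'$.

Lemma \ref{Lul} on $I_0$ gives $\epsilon_0\le C\iota+o(1)$, with $C$ independent of $\iota$. We choose first $\iota$ and then $\Theta$, so that $\epsilon_0$ is much smaller than $\epsilon_*$ and $T<T_0$. For $t\ge T$ we set $(\vg,Q)(t)=(1+T-t)_+(\vg,Q)(T)$. By Proposition \ref{Pref}, the forcing has the required properties.

By Propositions \ref{Pref} and \ref{Pnon}, every solution with data in $\mathcal K'$ exists on $[0,T)$. On $\Omega_n$, its density is comparable to $(PE)^n$, its temperature is comparable to $E^{-n}$, and $|\vu|\lesssim E^{-n/2}$. For $t\in[t_n,t_{n+1}]$, the time $T-t$ is comparable to $P^{-n}$. This gives (ii) and (iii), with $T_1=t_0$ and $a=1+\log E/\log P$. Since the density is unbounded, $\Tm=T$.

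Finally, let $\mathbf U_0\in\mathcal K$ and approximate it by its mollifications. By Theorem \ref{TA}(c), $\Tm\le T$, and the above bounds hold for $t<\Tm$. By Theorem \ref{TA}(b), $\Tm=T$. \qed

\section{Applications to statistical solutions}\label{S}

Let the forcing be deterministic, and let $\mathcal V$ be the law of the initial data. In \cite{FL}, the statistical solution $\mathcal M_t(\mathcal V)$ is the image of $\mathcal V$ under the solution map at time $t$, the solution being replaced by $\mathbf U_\infty$ for $t\ge\Tm$. Thus
\[
\mathcal M_t(\mathcal V)\{\mathbf U_\infty\}=\mathcal V\{\Tm\le t\}.
\]
Let $X_2^+$ be the open set of admissible data in $W^{2,2}(\TT;\RR^5)$.

\begin{mdframed}
\begin{Corollary}[{\bf Blow up is statistically significant}]\label{C1}
Let $0<\alpha<1$ and $\epsilon>0$.
\begin{enumerate}[(i)]
\item For {\bf every} Borel probability measure $\mathcal V$ on $X_2^+$ there is a forcing as in Theorem \ref{TM} such that
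\[
\mathcal M_t(\mathcal V)\{\mathbf U_\infty\}\ge1-\epsilon\qquad\text{for all }t\ge\epsilon .
\]
\item There is one such forcing for which $\mathcal M_t(\mathcal V)\{\mathbf U_\infty\}>0$ for all $t\ge\epsilon$ and every $\mathcal V$ with full support in $X_2^+$.
\end{enumerate}
\end{Corollary}
\end{mdframed}

\begin{proof}
The open sets $\mathcal K_j=\{\mathbf U_0\in X_2^+:\|\mathbf U_0\|_{W^{2,2}}<j,\ \min\vr_0>1/j\}$ increase to $X_2^+$. Apply Theorem \ref{TM} with $T_0=\epsilon$ and $\mathcal K=\mathcal K_j$. For (i) take $j$ with $\mathcal V(\mathcal K_j)\ge1-\epsilon$. For (ii) take any $j$ for which $\mathcal K_j$ is not empty.
\end{proof}

\begin{Remark}[{\bf Monte Carlo sampling}]
In the situation of (i), the strong law of large numbers shows that almost surely a limiting fraction at least $1-\epsilon$ of independent samples blows up before time $\epsilon$. The additional state $\mathbf U_\infty$ is therefore indispensable in the theory of \cite{FL}. A bound in probability on the density cannot follow from non--degeneracy of the law and membership of the forcing in \eqref{class}. By Theorem \ref{TM}(iii), the singular samples cannot be recognized from the size of their temperature or velocity.
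\end{Remark}

\end{document}
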